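\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Sums of Laplace eigenvalues without averaging]{Sums of Laplace eigenvalues --- a short proof by diagonalizing the rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Laugesen--Siudeja bound on sums of Dirichlet and Neumann eigenvalues for linear images of a rotationally symmetric plane domain, including both equality statements. The eigenfunctions are chosen to be complex eigenvectors of the rotation. Each one then has the same energy in every direction, so that averaging and tight frames are not needed. The same choice settles the equality cases without Courant's nodal domain theorem or any analysis of the boundary.

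As a by-product, the equilateral triangle and the disk are shown to be the only Dirichlet maximizers among triangles and ellipses, for sums of every length.
\end{abstract}

\maketitle

\section{\bf Introduction}

Stretching a membrane changes its frequencies of vibration in a way that can seldom be computed. When the membrane has rotational symmetry, the change can at least be estimated sharply. Laugesen and Siudeja \cite{LS} proved for a plane domain $D$ with symmetry of order three or more, and an invertible linear map $T$, that
\[
\sum_{j=1}^n \lambda_j\big(T(D)\big) \leq \frac12 \lVert T^{-1} \rVert_{HS}^2 \sum_{j=1}^n \lambda_j(D) ,
\]
under either Dirichlet or Neumann conditions. They also found all cases of equality for the lowest positive eigenvalue. Those cases take up most of their proof.

We will prove the whole theorem by a shorter route. The one idea is to
\[
\text{diagonalize the rotation together with the Laplacian.}
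\]
The inequality then follows from a single set of trial functions. In the equality cases, the symmetry of the eigenfunction leaves only four explicit candidates for it. The Dirichlet candidate is the ground state of a square, and one choice of test function eliminates all the Neumann candidates.

\subsection*{Intuition}
On the square $(-\pi/2,\pi/2)^2$, the Neumann mode $\sin x$ feels only horizontal stretching and $\sin y$ feels only vertical stretching. The complex mode $\sin x + i \sin y$ feels both equally. It must do so, because a quarter turn merely multiplies it by $i$, and energy does not detect a constant phase. Every rotationally symmetric domain has a complete set of such modes.

\subsection*{Related work}
The Dirichlet inequality for $n=1$ is due to P\'olya \cite{P}, \cite[Chapter IV]{PS}. He observed that the ground state is rotation invariant, so that its energy is the same in all directions, and then he transplanted it linearly. Higher eigenfunctions are generally not invariant. Laugesen and Siudeja overcame this obstacle by transplanting all their rotates and averaging with a tight frame identity. That method is surveyed in \cite{L}, and underlies the extensions to higher dimensions \cite{LS2}, magnetic fields \cite{LLR} and other operators \cite{S}. Our point is that P\'olya's argument needs invariance only up to a phase.

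Sorting eigenfunctions into symmetry classes is classical. The closest use of it that we know is by Briet and Krej\v{c}i\v{r}\'{\i}k \cite[\S6]{BK}, for the Dirac operator on a square. They choose an eigenfunction that the quarter turn multiplies by a phase, and deduce that its two partial derivatives have equal norms. We are not aware of an earlier application to the theorem considered here.

From \cite{LS} we retain the opening of the equality analysis, which is to make $T$ diagonal and compare two eigenvalue equations, arriving at a trigonometric eigenfunction. We also retain the final identification of the square, and the moment of inertia calculation in Section~\ref{other}.

\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
Domains are bounded, open and connected, and have Lipschitz boundary in the Neumann case. Points are written $z=(x,y)$, and functions are complex valued. The Dirichlet and Neumann eigenvalues of $-\Delta$ on a domain $\Omega$ are
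\[
0<\lambda_1<\lambda_2 \leq \lambda_3 \leq \dots \qquad \text{and} \qquad 0=\mu_1<\mu_2 \leq \mu_3 \leq \dots .
\]
The first eigenspace is spanned by a positive function, which is constant in the Neumann case. Let $H(\Omega)$ stand for $H^1_0(\Omega)$ or $H^1(\Omega)$, according to the boundary condition. A nonzero $u \in H(\Omega)$ is an eigenfunction with eigenvalue $\lambda$ when
\[
\int_\Omega (u_x \phi_x + u_y \phi_y) = \lambda \int_\Omega u \phi \qquad \text{for all } \phi \in H(\Omega) .
\]
Eigenfunctions are smooth in $\Omega$. Put $R[v]=\int_\Omega |\nabla v|^2 \big/ \int_\Omega |v|^2$.

We call on three standard facts, all of which are used in \cite{LS} too.
\begin{itemize}
\item \textbf{Rayleigh--Poincar\'e Principle} \cite[p.~98]{B}. If $v_1,\dots,v_n \in H(\Omega)$ are nonzero and $L^2$-orthogonal, then $R[v_1]+\dots+R[v_n]$ is at least the sum of the first $n$ eigenvalues.
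\item \textbf{Minimizers are eigenfunctions.} If $v \in H^1_0(\Omega)$ and $R[v]=\lambda_1$, or if $v \in H^1(\Omega)$ has mean zero and $R[v]=\mu_2$, then $v$ is an eigenfunction for that eigenvalue.
\item \textbf{Strict monotonicity} \cite{GZ}. Domains $\Omega \subset \Omega'$ have the same $\lambda_1$ if and only if $\Omega' \setminus \Omega$ has capacity zero.
\end{itemize}

\subsection*{Geometric quantities}
Fix an integer $N \geq 3$ and let $U$ be the rotation by $2\pi/N$ about the origin. Throughout the paper, $D$ is a domain with $U(D)=D$. Area is denoted by $A$, and moment of inertia about the centroid by $I$. The Hilbert--Schmidt norm of a matrix is given by $\lVert M \rVert_{HS}^2=|Me_1|^2+|Me_2|^2$, where $e_1,e_2$ is the standard basis.

\section{\bf Sharp upper bounds and their equality cases}

Here is the result to be proved.

\begin{theorem}[Laugesen and Siudeja {\cite[Theorem 3.1]{LS}}] \label{main}
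Let $D$ have rotational symmetry of order $N \geq 3$, and let $T$ be an invertible linear map of the plane. Then for all $n \geq 1$,
\begin{equation} \label{ineq}
\sum_{j=1}^n \lambda_j\big(T(D)\big) \leq \frac12 \lVert T^{-1} \rVert_{HS}^2 \sum_{j=1}^n \lambda_j(D) ,
\end{equation}
and likewise with $\mu_j$ in place of $\lambda_j$.

The Dirichlet inequality with $n=1$ is an equality exactly when
\begin{enumerate}
\item[(i)] $T$ is a multiple of an orthogonal matrix, or
\item[(ii)] apart from sets of capacity zero, $D$ is a square and $T(D)$ a rectangle.
\end{enumerate}
The Neumann inequality with $n=2$ is an equality exactly when \textup{(i)} holds.
\end{theorem}

Sections~\ref{symmetry} and \ref{proof} contain the proof. The geometric form of the theorem reads as follows.

\begin{corollary}[{\cite[Corollary 3.2]{LS}}] \label{geometric}
Equilateral triangles, squares and disks maximize
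\[
(\lambda_1+\dots+\lambda_n)\frac{A^3}{I} \qquad \text{and} \qquad (\mu_1+\dots+\mu_n)\frac{A^3}{I}
\]
in the classes of triangles, parallelograms and ellipses, respectively. There are no other maximizers of $\mu_2 A^3/I$. The other maximizers of $\lambda_1 A^3/I$ are precisely the non-square rectangles.
\end{corollary}

A remark in \cite[\S7]{LS} leaves open the description of the Dirichlet maximizers for $n \geq 2$. Our choice of eigenfunctions helps with that question also.

\begin{proposition} \label{alln}
If the Dirichlet inequality \eqref{ineq} is an equality for some $n$, then \textup{(i)} or \textup{(ii)} holds. Hence for every $n$, each Dirichlet maximizer in Corollary~\ref{geometric} is an equilateral triangle, a rectangle or a disk.
\end{proposition}

The corollary and proposition are proved in Section~\ref{other}. Neither is needed for the theorem.

\section{\bf Consequences of symmetry: eigenfunctions with no preferred direction} \label{symmetry}

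Recall the planar case of Schur's lemma: \emph{a real quadratic form on $\R^2$ that is invariant under $U$ is a multiple of $|\xi|^2$.} Indeed, its symmetric matrix commutes with $U$, so $U$ preserves each eigenspace. Since $N \geq 3$, the rotation preserves no line, and so the eigenspace is the whole plane.

\begin{lemma} \label{basis}
There are orthonormal eigenfunctions $u_1,u_2,\dots$ for the eigenvalues $\lambda_1(D),\lambda_2(D),\dots$ such that
\begin{equation} \label{phase}
u_j \circ U = \chi_j u_j
\end{equation}
for some constants $\chi_j$ with $\chi_j^N=1$. They satisfy
\begin{equation} \label{isotropy}
\int_D |\xi \cdot \nabla u_j|^2 = \frac12 |\xi|^2 \lambda_j(D) , \qquad \xi \in \R^2 .
\end{equation}
The same is true in the Neumann case, with $\mu_j$ in place of $\lambda_j$.
\end{lemma}

\begin{proof}
The map $u \mapsto u \circ U$ is unitary on each of the finite dimensional eigenspaces, and its $N$th power is the identity. Diagonalizing it gives \eqref{phase}.

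Differentiate \eqref{phase} in the direction $\xi$ to get
\[
(U\xi) \cdot (\nabla u_j)(Uz) = \chi_j \, \xi \cdot \nabla u_j(z) .
\]
Taking squared moduli and integrating over $D$ shows that the real quadratic form $q(\xi)=\int_D |\xi \cdot \nabla u_j|^2$ is invariant under $U$. Thus $q$ is a multiple of $|\xi|^2$, and the multiple is determined by $q(e_1)+q(e_2)=R[u_j]$.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}} \label{proof}

Take $u_j$ from Lemma~\ref{basis} and let $v_j=u_j \circ T^{-1} \in H\big(T(D)\big)$. These functions are orthogonal, because $T$ has constant Jacobian. By the chain rule and \eqref{isotropy},
\begin{equation} \label{quotient}
R[v_j] = \sum_{k=1}^2 \int_D |(T^{-1}e_k) \cdot \nabla u_j|^2 = \frac12 \lVert T^{-1} \rVert_{HS}^2 \, \lambda_j(D) ,
\end{equation}
and similarly in the Neumann case. The Rayleigh--Poincar\'e Principle now gives \eqref{ineq} for both boundary conditions.

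\subsubsection*{Sufficient conditions for equality}
If $T$ is $r$ times an orthogonal matrix, then it multiplies every eigenvalue by $r^{-2}=\frac12 \lVert T^{-1} \rVert_{HS}^2$. If $T$ maps a square of side $L$ to a rectangle of sides $rL$ and $sL$, then it has singular values $r$ and $s$, and for $n=1$ both sides of \eqref{ineq} equal $\pi^2 L^{-2}(r^{-2}+s^{-2})$. Removing sets of capacity zero changes neither side.

\subsubsection*{The eigenfunction in a case of equality}
Suppose (i) fails and equality holds, either in the Dirichlet case with $n=1$ or in the Neumann case with $n=2$. Orthogonal images of $D$ are still invariant under $U$. So by the singular value decomposition and a dilation of $D$, we may assume that
\[
T(x,y)=(rx,sy), \qquad r,s>0, \quad r \neq s ,
\]
and that the eigenvalue in question, $\lambda_1(D)$ or $\mu_2(D)$, equals $2$. Write $u=u_n$ and $\chi=\chi_n$.

By \eqref{quotient} and the assumed equality, $R[v_n]=r^{-2}+s^{-2}$ is the lowest positive eigenvalue of $T(D)$. In the Neumann case $v_2$ has mean zero, since $u_2$ does. Hence $v_n$ is an eigenfunction. For $\phi \in H(D)$, put
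\[
X=\int_D (u_x \phi_x - u\phi) , \qquad Y=\int_D (u_y \phi_y - u\phi) .
\]
The eigenvalue equation for $u$ says $X+Y=0$. The equation for $v_n$, tested against $\phi \circ T^{-1}$, says $r^{-2}X+s^{-2}Y=0$. Therefore $X=Y=0$, that is,
\begin{equation} \label{split}
\int_D u_x \phi_x = \int_D u \phi = \int_D u_y \phi_y \qquad \text{for all } \phi \in H(D) .
\end{equation}

In particular $u_{xx}=u_{yy}=-u$. Solving first in $x$ and then in $y$, we find on each coordinate rectangle in $D$ that
\[
u(z) = \sum_{k \in K} c_k e^{ik \cdot z} , \qquad K=\{(\pm 1,\pm 1)\} .
\]
Distinct exponentials are linearly independent on every nonempty open set, and $D$ is connected, so one such formula holds on all of $D$.

Set $c_k=0$ for $k \notin K$. Then $u \circ U=\chi u$ means $c_{Uk}=\chi c_k$. Since $u \not\equiv 0$, the rotation $U$ takes some point of $K$ into $K$. Its angle lies in $(0,\pi)$, and so it is a quarter turn. Thus $N=4$, and $u$ is a multiple of
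\[
e^{i(x+y)} + \chi e^{i(-x+y)} + \chi^2 e^{i(-x-y)} + \chi^3 e^{i(x-y)} .
\]
After multiplying $u$ by a nonzero constant, which does not affect \eqref{split}, we have
\begin{equation} \label{modes}
u =
\begin{cases}
\cos x \cos y & \text{if } \chi=1, \\
\sin x \sin y & \text{if } \chi=-1, \\
\cos x \sin y \mp i \sin x \cos y & \text{if } \chi=\pm i .
\end{cases}
\end{equation}

\subsubsection*{Dirichlet equality, $n=1$}
Here $u$ is a multiple of a positive function. Hence $\chi=1$, and $D$ lies in one of the open squares on which $\cos x \cos y \neq 0$. Because $D=U^2(D)=-D$, that square is $S=(-\pi/2,\pi/2)^2$. Now $\lambda_1(S)=2=\lambda_1(D)$, so $S \setminus D$ has capacity zero. The diagonal map $T$ takes $S$ to a rectangle, and (ii) follows.

\subsubsection*{Neumann equality, $n=2$}
In every case of \eqref{modes}, the real part of $u$ is a product $f(x)g(y)$ in which each factor is a sine or cosine. The first equation in \eqref{split} contains no $y$-derivatives, which lets us cancel $g$. Namely, given a real $\psi \in H^1(D)$ and $\e>0$, choose $\phi=\psi \, g(y)/(g(y)^2+\e) \in H^1(D)$ and take real parts:
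\[
\int_D \frac{g(y)^2}{g(y)^2+\e} \, \big( f'(x)\psi_x - f(x)\psi \big) = 0 .
\]
Let $\e \to 0$. Since $g \neq 0$ almost everywhere, dominated convergence gives
\[
\int_D f'(x) \psi_x = \int_D f(x) \psi .
\]
Thus the function $(x,y) \mapsto f(x)$ is a Neumann eigenfunction of $D$ with eigenvalue $1$. That is impossible, because $\mu_1(D)=0$ and $\mu_2(D)=2$. So equality forces (i), and the theorem is proved. \qed

\subsection*{Where does the saving come from?}
Relation \eqref{phase} is used twice. It first makes \eqref{quotient} true for each trial function, whereas in \cite{LS} that identity holds only on average over the rotates. Later it determines $N$ and all four coefficients of $u$ in one step. This replaces a separate argument for $N \neq 4$ and the splitting of $u$ into four eigenfunctions.

The other saving comes from keeping \eqref{split} in weak form, so that it still carries the boundary condition. The Neumann argument in \cite{LS} applies Courant's theorem to count nodal squares for each candidate, and then compares normal vectors on $\partial D$ and $\partial T(D)$ to locate the boundary. Cancelling $g$ replaces all of those steps.

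Averaging keeps its advantage in dimensions three and higher \cite{LS2}, where an irreducible symmetry group is not commutative and cannot be diagonalized.

\section{\bf Proofs of other results} \label{other}

\subsection*{Proof of Corollary~\ref{geometric}}
Both $D$ and $T(D)$ have centroid at the origin. The quadratic form $\int_D (\xi \cdot z)^2 \, dz$ is invariant under $U$, and so equals $\frac12 I(D)|\xi|^2$. Letting $\xi$ run through the rows of $T$ gives
\[
I\big(T(D)\big) = \frac12 |\det T| \, \lVert T \rVert_{HS}^2 \, I(D) .
\]
For $2 \times 2$ matrices $\lVert T \rVert_{HS}=|\det T| \, \lVert T^{-1} \rVert_{HS}$, and hence
\[
\frac{I}{A^3}\big(T(D)\big) = \frac12 \lVert T^{-1} \rVert_{HS}^2 \, \frac{I}{A^3}(D) .
\]
Now apply Theorem~\ref{main} to an equilateral triangle, a square and a disk. Up to translation, their linear images exhaust the three classes. \qed

\subsection*{Proof of Proposition~\ref{alln}}
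Let $V$ be the span of $v_1,\dots,v_n$. We first recall why equality in the Rayleigh--Poincar\'e Principle makes $V$ a span of eigenfunctions. Write $\Lambda_k=\lambda_k\big(T(D)\big)$, fix corresponding orthonormal eigenfunctions, and let $p_k \in [0,1]$ be the squared norm of the projection of the $k$th one onto $V$. Then $\sum_k p_k=n$ and $\sum_{j \leq n} R[v_j]=\sum_k \Lambda_k p_k$, so that
\[
\sum_{j \leq n} \big( R[v_j]-\Lambda_j \big) = \sum_{k \leq n} (\Lambda_n-\Lambda_k)(1-p_k) + \sum_{k>n} (\Lambda_k-\Lambda_n)p_k .
\]
The left side vanishes by hypothesis and \eqref{quotient}. Hence $V$ contains the eigenspaces below $\Lambda_n$ and is orthogonal to those above $\Lambda_n$, and so it is spanned by eigenfunctions.

It follows that $\Delta v_1 \in V$, and so $w=(\Delta v_1) \circ T$ lies in the span of $u_1,\dots,u_n$. Since $w$ is obtained from $u_1$ by a differential operator with constant coefficients, it satisfies $-\Delta w=\lambda_1(D)w$. The first eigenvalue is simple, so $w$ is a multiple of $u_1$. In other words, $v_1$ is an eigenfunction of $T(D)$. Being a multiple of a positive function, it is not orthogonal to the ground state, and thus $R[v_1]=\Lambda_1$. By \eqref{quotient}, equality holds in \eqref{ineq} for $n=1$, and Theorem~\ref{main} gives (i) or (ii). \qed

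\end{document}
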